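\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\hP}{h^P_{top}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The variational principle for packing entropy]{A necessary and sufficient condition for the variational principle for packing entropy of group actions}
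\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{F_n\}$ be a sequence of finite subsets of a countable group with $|F_n|\to\infty$. The variational principle for packing entropy says that the packing topological entropy of a set along $\{F_n\}$ is the supremum of the upper local entropies of the measures carried by the set. Dou, Zheng and Zhou obtained it for amenable groups when $|F_n|/\log n\to\infty$.

We determine all sequences, in all countably infinite groups, along which the principle holds for every action. The criterion is combinatorial and is strictly weaker than the growth condition. For example, the finite connected sets containing the identity in a Cayley graph satisfy it exactly when the group has subexponential growth. For a F{\o}lner sequence we show that the largest possible gap between the two sides equals the exponential growth rate of the number of distinct sets $F_n$ of a given size. In particular, the principle holds along every tempered F{\o}lner sequence, but not along every F{\o}lner sequence.
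\end{abstract}

\maketitle

\section{Introduction}

The study of entropy as a dimension of subsets goes back to Bowen \cite{B}, whose model was Hausdorff dimension. Feng and Huang \cite{FH} defined the entropy that corresponds to packing dimension. For a single map, they proved that its value on an analytic set is the supremum of the upper local entropies, in the sense of Brin and Katok \cite{BK}, of the measures on that set.

Dou, Zheng and Zhou \cite[Theorem 1.3]{DZZ} extended this variational principle to actions of countable amenable groups. They replace time intervals by any sequence $\{F_n\}$ of finite sets, F{\o}lner or not, such that
\begin{equation}\label{growth}
\lim_{n\to\infty}\frac{|F_n|}{\log n}=\infty .
\end{equation}
Later versions concern other quantities, such as scaled packing pressure along strictly increasing F{\o}lner sequences \cite{XJY} and BS packing dimension along F{\o}lner sequences satisfying \eqref{growth} \cite{Y}. In this paper we find the exact condition on $\{F_n\}$ under which the principle is true.

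\subsection{Packing entropy and upper local entropy}\

Throughout, $G$ is a countably infinite group, not necessarily amenable, and $\{F_n\}$ is a fixed sequence of non-empty finite subsets of $G$ with $|F_n|\to\infty$. A \emph{system} $(X,G)$ is a continuous action of $G$ on a compact metric space $(X,d)$. For finite $F\subset G$ put $d_F(x,y)=\max_{g\in F}d(gx,gy)$. The open and closed balls of $d_F$ are written $B_F(x,\eps)$ and $\overline B_F(x,\eps)$. The next two definitions are those of \cite{DZZ}, with the sequence dropped from the notation.

\begin{definition}
For $Z\subset X$, let $P(Z,N,\eps,s)$ be the supremum of $\sum_i e^{-s|F_{n_i}|}$ over finite or countable disjoint families $\{\overline B_{F_{n_i}}(x_i,\eps)\}$ with $x_i\in Z$ and $n_i\ge N$. Put
\[
P(Z,\eps,s)=\lim_{N\to\infty}P(Z,N,\eps,s),\quad
\mathcal P(Z,\eps,s)=\inf\Big\{\sum_{i=1}^\infty P(Z_i,\eps,s):Z\subset\bigcup_i Z_i\Big\}.
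\]
Let $\hP(Z,\eps)=\inf\{s\ge0:\mathcal P(Z,\eps,s)=0\}$. The \emph{packing entropy} of $Z$ is the increasing limit $\hP(Z)=\lim_{\eps\to0}\hP(Z,\eps)$.
\end{definition}

\begin{definition}
Let $Z\subset X$ be non-empty and analytic. The \emph{upper local entropy} over $Z$ of a Borel probability measure $\mu$ is
\[
\overline h^{loc}_\mu(Z)=\int_Z\lim_{\eps\to0}\overline h_\mu(x,\eps)\,d\mu,\qquad
\overline h_\mu(x,\eps)=\limsup_{n\to\infty}\frac{-\log\mu(B_{F_n}(x,\eps))}{|F_n|}.
\]
We write $V(Z)=\sup\{\overline h^{loc}_\mu(Z):\mu(Z)=1\}$.
\end{definition}

\subsection{The sequences that satisfy the variational principle}\

For finite families $\mathcal A_L$, $L\in\N$, put $\gr(\mathcal A_L)=\limsup_{L}\frac1L\log\#\mathcal A_L$, with $\log0=-\infty$. Let $\cF_L$ be the family of \emph{distinct} sets $F_n$ of cardinality $L$. Let $\cD_L$ be the family of all subsets of members of $\cF_L$, and let $\cD_L(\beta)=\{S\in\cD_L:|S|\le\beta L\}$. Define
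\[
\kappa=\gr(\cF_L),\qquad \sigma(\beta)=\gr(\cD_L(\beta)),\qquad \sigma=\lim_{\beta\to0^+}\sigma(\beta).
\]
Then $0\le\sigma\le\kappa\le\infty$. Condition \eqref{growth} implies $\kappa=0$. Conversely, if $\kappa=0$, then \eqref{growth} holds once repetitions are deleted and the sets are ordered by cardinality.

The letter $K$ always denotes a finite subset of $G$ containing the identity $e_G$. A \emph{weight} is a function $u:G\to[0,1]$. We write $u(A)=\sum_{g\in A}u(g)$ and define the \emph{density} of $u$ by
\[
\rho(u)=\sup_K\limsup_{n\to\infty}\frac{u(KF_n)}{|F_n|}\in[0,\infty].
\]
Subsets of $G$ are identified with their indicator functions. Let $J_u$ be the random subset of $G$ that contains each $g$ independently with probability $u(g)$.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item $\hP(Z)=V(Z)$ for every system $(X,G)$ and every non-empty analytic set $Z\subset X$.
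\item $\hP(Z)=V(Z)$ for every non-empty compact subset $Z$ of every full $G$-shift over a finite alphabet.
\item $\sigma=0$, and for every weight $u$ we have $\rho(J_u)=\rho(u)$ almost surely.
\item For every $\eta>0$ there are finite sets $A_n\supset F_n$ such that $\gr(\{A_n:|F_n|=L\})\le\eta$ and
\[
\limsup_{n\to\infty}\frac{u(A_n)}{|F_n|}\le(1+\eta)\rho(u)+\eta\quad\text{for every weight }u.
\]
\end{enumerate}
\end{theorem}

Under \eqref{growth}, condition (4) holds with $A_n=F_n$, and we recover \cite[Theorem 1.3]{DZZ}. But (4) also admits exponentially many sets of each size.

\begin{corollary}\label{connected}
Let $G$ be finitely generated, and let $\{F_n\}$ list the finite connected subsets of a Cayley graph of $G$ that contain $e_G$. Then the conditions of Theorem \ref{main} hold if and only if $G$ has subexponential growth.
\end{corollary}

In the square lattice $\Z^2$, counting monotone paths shows that this sequence has $\kappa\ge\log2$. So the principle holds, although no rearrangement satisfies \eqref{growth}.

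\subsection{The size of the gap}\

Our second theorem puts no growth assumption on the sequence.

\begin{theorem}\label{gap}
Let $Z$ be a non-empty analytic subset of a system $(X,G)$.
\begin{enumerate}
\item $\hP(Z)\le V(Z)\le\hP(Z)+\kappa$.
\item If $\hP(Z)=0$, then $V(Z)\le\sigma$. There is a compact set $Z_*\subset\{0,1\}^G$ with $\hP(Z_*)=0$ and $V(Z_*)=\sigma$.
\item If $\{F_n\}$ is a F{\o}lner sequence, then $\sigma=\kappa$. Hence the constant in (1) is optimal, and attained, for every F{\o}lner sequence.
\end{enumerate}
\end{theorem}

Here $\{F_n\}$ is \emph{F{\o}lner} if $|gF_n\triangle F_n|/|F_n|\to0$ for all $g\in G$. It is \emph{tempered} if $|\bigcup_{k<n}F_k^{-1}F_n|\le C|F_n|$ for some $C$ and all $n$.

\begin{corollary}\label{folner}
A F{\o}lner sequence satisfies the conditions of Theorem \ref{main} if and only if $\kappa=0$. Every tempered F{\o}lner sequence does so. Along a F{\o}lner sequence with $\kappa>0$, the principle fails even for the whole space of a full shift over a finite alphabet.
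\end{corollary}

{\it Organization of the paper}. Section 2 contains three elementary lemmas. In Section 3 we compare $\hP$ and $V$ in arbitrary systems, which gives the sufficiency of condition (4). In Section 4 we construct subsets of full shifts and deduce the necessity of (3). In Section 5 we pass from (3) to (4), using an idea of Campos and Samotij \cite{CS} from the theory of hypergraph containers, and finish the proofs of the two theorems. Section 6 contains the corollaries and some examples.

\section{Properties of densities and growth rates}

Fix finite sets $e_G\in K_1\subset K_2\subset\cdots$ with union $G$. The density of a family $\cU$ of weights is
\[
\rho(\cU)=\sup_K\limsup_{n\to\infty}\ \sup_{v\in\cU}\frac{v(KF_n)}{|F_n|}.
\]
The first lemma lets us combine infinitely many members of $\cU$ into one weight.

\begin{lemma}\label{glue}
Let $\Omega^i\subset G$ be finite sets and let $L_i\to\infty$. There are indices $i_1<i_2<\cdots$ and pairwise disjoint sets $\Omega_j\subset\Omega^{i_j}$, with $|\Omega^{i_j}\setminus\Omega_j|=o(L_{i_j})$, that have the following property. If a weight $u$ vanishes outside $\bigcup_j\Omega_j$ and agrees on each $\Omega_j$ with some member of a family $\cU$, then $\rho(u)\le\rho(\cU)$.
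\end{lemma}

\begin{proof}
Given $\Omega_1,\dots,\Omega_{j-1}$, put $m_j=\sum_{l<j}|\Omega_l|$ and
\[
D_j=\bigcup_{l<j}\Omega_l\ \cup\bigcup_{n:\,|F_n|\le jm_j}K_jF_n .
\]
This set is finite. Choose $i_j>i_{j-1}$ with $L_{i_j}\ge j|D_j|$, and let $\Omega_j=\Omega^{i_j}\setminus D_j$.

Let $K\subset K_{j_0}$. Suppose $KF_n$ meets some $\Omega_j$, and take the largest such $j$. If $j<j_0$, then $u(KF_n)\le m_{j_0}$. If $j\ge j_0$, then $|F_n|>jm_j$, so the earlier blocks have at most $|F_n|/j_0$ points in total. In all cases
\[
u(KF_n)\le\sup_{v\in\cU}v(KF_n)+m_{j_0}+|F_n|/j_0 .
\]
Divide by $|F_n|$, let $n\to\infty$, and then let $j_0\to\infty$.
\end{proof}

\begin{lemma}\label{random}
For every weight $u$, the density $\rho(J_u)$ is almost surely equal to a constant $\rho^*(u)$. Moreover $\rho^*(u)\ge\rho(u)$, and $\rho^*(\theta u)\ge\theta\rho^*(u)$ for $0<\theta\le1$.
\end{lemma}

\begin{proof}
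For each $K$, the variable $\limsup_n|J_u\cap KF_n|/|F_n|$ is almost surely constant by Kolmogorov's zero-one law. The ratios are bounded by $|K|$, so by Fatou's lemma this constant is at least $\limsup_n u(KF_n)/|F_n|$. This proves the first two assertions. For the last, realize $J_{\theta u}$ as $J_u\cap J_\theta$ with $J_\theta$ independent of $J_u$. Condition on $J_u$ and apply the second assertion to the weight $\theta1_{J_u}$.
\end{proof}

\begin{lemma}\label{finite}
If $\sigma<\infty$, then $\kappa\le\gr(\cD_L)<\infty$.
\end{lemma}

\begin{proof}
Take $\beta>0$ with $\sigma(\beta)<\infty$. For large $L$, each member of $\cD_L$ is a union of $\lceil2/\beta\rceil$ members of $\cD_L(\beta)$.
\end{proof}

\section{Inequalities between packing entropy and local entropy}

\subsection{Upper bound for packing entropy}

\begin{proposition}\label{upper}
For every non-empty analytic set $Z$ in any system, $\hP(Z)\le V(Z)$.
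\end{proposition}

The proof follows the construction of Joyce and Preiss \cite{JP}, as adapted in \cite{FH,DZZ}. Since the sets $F_n$ need not be nested, Bowen balls in different branches of the construction may intersect. We handle this by a Borel--Cantelli argument.

\begin{proof}
We may assume $\hP(Z)>0$. Let $0<s<s'<t<\hP(Z,\eps)$. Call a set $E$ \emph{large} if $\mathcal P(E,\eps,t)>0$. A countable union of sets that are not large is not large. For a large set $E$, let $E'$ consist of the points of $E$ all of whose neighbourhoods meet $E$ in a large set. By the Lindel\"of property $E\setminus E'$ is not large, so $P(E',\eps,t)\ge\mathcal P(E',\eps,t)>0$.

It follows that for infinitely many $L$ there are $\lceil e^{s'L}\rceil$ disjoint balls
\begin{equation}\label{balls}
\overline B_{F^i}(x_i,\eps),\qquad x_i\in E',\quad F^i\in\cF_L .
\end{equation}
Indeed, otherwise $P(E',N,\eps,t)$ would be bounded by tails of the convergent series $\sum_Le^{(s'-t)L}$, and would tend to $0$.

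Let $\phi:\N^\N\to Z$ be continuous and onto. We choose inductively integers $n_k$ and finite families $\mathcal O_k$ of open sets such that, with
\[
Z_k=\phi(\{w:w_l\le n_l\text{ for }1\le l\le k\}),
\]
the set $Z_k\cap U$ is large for every $U\in\mathcal O_k$. Start with $Z_0=Z$ and $\mathcal O_0=\{X\}$. For $U\in\mathcal O_k$, take balls \eqref{balls} for $E=Z_k\cap U$, with $L=L_U\ge k$ so large that $e^{(s-s')L}\le2^{-k}$. Choose open sets $U_i\ni x_i$ of diameter at most $2^{-k}$ with
\[
\overline{U_i}\subset U\cap B_{F^i}(x_i,\eps/2).
\]
These are the \emph{children} of $U$, and all the children together form $\mathcal O_{k+1}$. Each $Z_k\cap U_i$ is large. As $n_{k+1}\to\infty$ the set $Z_{k+1}$ increases to $Z_k$, so we can choose $n_{k+1}$ such that all the sets $Z_{k+1}\cap U_i$ are large.

Each infinite branch of this tree shrinks to a point $y$. We have $y=\lim_k\phi(w^k)$ for some $w^k$ with $w^k_l\le n_l$ for $l\le k$. A subsequence of $(w^k)$ converges in $\N^\N$, so $y\in Z$. Choose a branch at random by passing to a uniformly chosen child at each step, and let $\mu$ be the law of $y$. It is carried by a compact subset of $Z$.

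Call a child $U_i$ of $U\in\mathcal O_k$ \emph{heavy} if $\mu(\overline B_{F^i}(x_i,\eps))>e^{-sL_U}$. By disjointness, $U$ has at most $e^{sL_U}$ heavy children, which is a proportion at most $2^{-k}$. So almost every branch contains only finitely many heavy sets. If the branch of $y$ passes through a child $U_i$ that is not heavy, then $\mu(B_{F^i}(y,\eps/2))\le e^{-s|F^i|}$. Hence $\overline h_\mu(y,\eps/2)\ge s$ almost everywhere, and $V(Z)\ge s$.
\end{proof}

\subsection{Lower bound for packing entropy}

\begin{proposition}\label{lower}
Let $A_n\supset F_n$ be finite sets, and put $\gamma=\gr(\{A_n:|F_n|=L\})$. Suppose that $C>0$ and $\eta\ge0$ satisfy
\begin{equation}\label{envelope}
\limsup_{n\to\infty}\frac{u(A_n)}{|F_n|}\le C\rho(u)+\eta\quad\text{for every weight }u.
\end{equation}
Let $(X,G)$ be a system, let $\mu(Z)=1$, and suppose $X$ is covered by $q\ge2$ open balls of radius $\eps/4$. Then for $\mu$-almost every $x$,
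\[
\overline h_\mu(x,2\eps)\le C\hP(Z)+\eta\log q+\gamma .
\]
\end{proposition}

The weights in the proof come from the chain rule, as in the proof of Shearer's inequality by Llewellyn and Radhakrishnan (see \cite{S}, and \cite{DFR} for Shearer's inequality in topological dynamics). To pass from covers to partitions we use the standard device of a random radius.

\begin{proof}
We may assume that $\hP(Z)$ and $\gamma$ are finite. Fix $s>\hP(Z)$ and $0<\tau<1$. Let $N_F(Y,\delta)$ be the least number of closed $d_F$-balls of radius $\delta$ that cover a set $Y$.

{\bf Step 1.} There is a compact set $Y$ with $\mu(Y)\ge1-\tau$ such that
\begin{equation}\label{cover}
\limsup_{n\to\infty}\frac{\log N_{KF_n}(Y,\delta)}{|F_n|}\le s\quad\text{for all }K\text{ and all }\delta>0.
\end{equation}

For each $j\ge1$, cover $Z$ by sets $Z_{j,i}$, $i\ge1$, with $P(Z_{j,i},1/j,s)<1$. Points at mutual $d_{F_n}$-distance greater than $2/j$ are centres of disjoint closed balls of radius $1/j$. Taking a maximal such subset of $Z_{j,i}$, we get $N_{F_n}(\overline{Z_{j,i}},2/j)\le e^{s|F_n|}$ for all large $n$. Choose $i_j$ so that $Y_j=\bigcup_{i\le i_j}\overline{Z_{j,i}}$ has measure at least $1-\tau2^{-j}$. Then $Y=\bigcap_jY_j$ satisfies \eqref{cover} for $K=\{e_G\}$. The general case follows because the finitely many elements of $K$ act by uniformly continuous maps.

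{\bf Step 2.} Let $E_n\subset Y$ be a maximal set with mutual $d_{A_n}$-distances at least $\eps$. We show that
\begin{equation}\label{sep}
a:=\limsup_{n\to\infty}\frac{\log|E_n|}{|F_n|}\le Cs+\eta\log q .
\end{equation}

Let $z_1,\dots,z_q$ be the centres of the $q$ given balls. For $\omega$ uniformly distributed in $[\eps/4,\eps/2]$, put $\alpha^\omega(x)=\min\{i:d(x,z_i)<\omega\}$. Points with the same label are at distance less than $\eps$. Fix $n$, let $\xi$ be uniform on $E_n$ and independent of $\omega$, and put $\alpha_g=\alpha^\omega(g\xi)$. Order $A_n$ linearly. With $H$ denoting Shannon entropy, define a weight supported on $A_n$ by
\[
u_n(g)\log q=H\big(\alpha_g\,\big|\,\omega,(\alpha_h)_{h\in A_n,\,h<g}\big).
\]
Given $\omega$, the labels $(\alpha_g)_{g\in A_n}$ determine $\xi$. So $u_n(A_n)\log q=\log|E_n|$ by the chain rule.

Let $D\subset G$ be finite and non-empty. Cover $Y$ by $N_D(Y,\delta)$ closed $d_D$-balls of radius $\delta$, and let $c=c(\xi)$ be the centre of the first one containing $\xi$. The pair $(\omega,c)$ determines $\alpha_g$, for $g\in D$, unless $|\omega-d(gc,z_i)|\le\delta$ for some $i$. This event has probability at most $8q\delta/\eps$, because $\omega$ and $c$ are independent. Since conditioning does not increase entropy,
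\begin{align*}
u_n(D)\log q&\le H\big((\alpha_g)_{g\in D\cap A_n}\,\big|\,\omega\big)
\le H(c)+\sum_{g\in D}H(\alpha_g\,|\,\omega,c)\\
&\le\log N_D(Y,\delta)+\frac{8q\delta}{\eps}|D|\log q .
\end{align*}
This bound does not depend on $n$. Taking $D=KF_k$, using \eqref{cover} and letting $\delta\to0$, we obtain $\rho(\{u_n:n\in\N\})\le s/\log q$.

Apply Lemma \ref{glue} to the sets $A_n$ and the numbers $|F_n|$, along a subsequence that realizes the upper limit $a$. This gives disjoint blocks $\Omega_j\subset A_{n_j}$. The weight $u=\sum_ju_{n_j}1_{\Omega_j}$ satisfies
\[
\rho(u)\le \frac{s}{\log q},\qquad u(A_{n_j})\ge\frac{\log|E_{n_j}|}{\log q}-o(|F_{n_j}|).
\]
Now \eqref{envelope} gives \eqref{sep}.

{\bf Step 3.} Let $b>a+\gamma$ and
\[
R_n=\{x\in Y:\mu(B_{A_n}(x,2\eps))<e^{-b|F_n|}\}.
\]
The balls $B_{A_n}(y,\eps)$, $y\in E_n$, cover $Y$, and each one that meets $R_n$ has measure less than $e^{-b|F_n|}$. Thus $\mu(R_n)\le|E_n|e^{-b|F_n|}$. The set $R_n$ depends only on $A_n$ and $|F_n|$, so
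\[
\mu\Big(\bigcup_{n:\,|F_n|=L}R_n\Big)\le e^{(\gamma+a-b+o(1))L}.
\]
This is summable in $L$. Since $B_{F_n}(x,2\eps)\supset B_{A_n}(x,2\eps)$, we get $\overline h_\mu(x,2\eps)\le b$ for almost every $x\in Y$. Let $b\downarrow a+\gamma$ and use \eqref{sep}. Then let $\tau\downarrow0$ and $s\downarrow\hP(Z)$.
\end{proof}

\section{Packing entropy of subsets of full shifts}

Let $X_m=\{0,1,\dots,m\}^G$, $m\ge1$, with the action $(gx)_h=x_{hg}$. Write $\supp x=\{g:x_g\ne0\}$, and let $[x|_D]$ be the set of points that agree with $x$ on $D$. For each $\eps$ there is a $K$ such that $[x|_{KF}]\subset B_F(x,\eps)$ for all $x$ and $F$. For each $K$ there is an $\eps$ such that the opposite inclusion holds for all $x$ and $F$.

\subsection{Two estimates}\

Call $u$ an \emph{$m$-weight} if it is a weight and $mu$ is integer valued. For such $u$ and for $r\ge0$, put
\[
Z(u,r)=\{x\in X_m:\ x_g\le mu(g)\text{ for all }g,\ \ \rho(\supp x)\le r\}.
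\]

\begin{lemma}\label{packing}
We have $\hP(Z(u,0))=0$. If $0<r\le m\rho(u)<\infty$, then
\[
\hP(Z(u,r))\le r\log\frac{em\rho(u)}{r}.
\]
\end{lemma}

\begin{proof}
Fix $\eps$, and take $K$ with $[x|_{KF}]\subset B_F(x,\eps)$ for all $x,F$. For $0<\lambda\le m$, let $\nu$ be the following product measure. At the site $g$, the symbol $0$ has mass $1/(1+\lambda u(g))$, and each of the symbols $1,\dots,mu(g)$ has $\lambda/m$ times this mass. For $x\in Z(u,r)$,
\[
-\log\nu([x|_{KF_n}])\le|\supp x\cap KF_n|\log(m/\lambda)+\lambda u(KF_n).
\]
Let $s>s_\lambda:=r\log(m/\lambda)+\lambda\min\{\rho(u),|K|\}$. Then $Z(u,r)$ is covered by the sets
\[
Z_N=\{x:\nu(B_{F_n}(x,\eps))\ge e^{-s|F_n|}\text{ for all }n\ge N\}.
\]
Disjoint balls have total measure at most $1$, so $P(Z_N,\eps,s)\le1$. Hence $P(Z_N,\eps,s')=0$ for all $s'>s$, and therefore $\hP(Z(u,r),\eps)\le s_\lambda$. If $r=0$, let $\lambda\to0$. Otherwise take $\lambda=r/\rho(u)$.
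\end{proof}

\begin{lemma}\label{count}
Let $u$ be an $m$-weight. Let $\cY\subset X_m$ consist of points $y$ with $y_g\le mu(g)$ for all $g$, and suppose $\rho(\{\supp y:y\in\cY\})\le r$. Fix $K$ and put
\[
\cY_L=\{y\in\cY:\supp y\subset KF\text{ for some }F\in\cF_L\}.
\]
If $\gr(\cY_L)\ge0$, there is a non-empty compact set $Z\subset Z(u,r)$ with $V(Z)\ge\gr(\cY_L)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{glue} to the sets $\bigcup_{F\in\cF_L}KF$, along a sequence of values of $L$ that realizes $\gr(\cY_L)$ and has $\cY_L\neq\emptyset$. Denote the resulting values by $L_j$ and the blocks by $\Omega_j$. Restriction of $\cY_{L_j}$ to $\Omega_j$ is at most $e^{o(L_j)}$-to-one. Among the restrictions keep only those with the most frequent support size, and call this set $Q_j$. There are at most $|K|L_j+1$ possible sizes, so $\#Q_j\ge e^{-o(L_j)}\#\cY_{L_j}$.

Let $Z$ consist of the points $x$ that vanish outside $\bigcup_j\Omega_j$ and satisfy $x|_{\Omega_j}\in Q_j$ for all $j$. It is compact, and $Z\subset Z(u,r)$ by Lemma \ref{glue}. Let $\mu$ be the product of the uniform measures on the sets $Q_j$.

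Given $x\in Z$ and $j$, choose $F\in\cF_{L_j}$ with $\supp x\cap\Omega_j\subset KF$. If $x'\in Z\cap[x|_{KF}]$, then $\supp x'\cap\Omega_j\supset\supp x\cap\Omega_j$. These two sets have the same size, so they are equal, and $x'=x$ on $\Omega_j$. Hence $\mu([x|_{KF}])\le1/\#Q_j$. For small $\eps$ this gives $\overline h_\mu(x,\eps)\ge\gr(\cY_L)$ at every $x\in Z$.
\end{proof}

\subsection{Sets of zero packing entropy}

\begin{proposition}\label{zero}
There is a non-empty compact set $Z_*\subset X_1$ with $\hP(Z_*)=0$ and $V(Z_*)\ge\sigma$.
\end{proposition}

A small subset of one set $F_n$ may fill a large part of another. We first show that such subsets contribute nothing to $\sigma$. For $0<\zeta<1$, call a finite set $S$ \emph{$(K,\zeta)$-sparse} if
\[
|S\cap kF_n|\le\zeta|F_n|\quad\text{for all }k\in K\text{ and all }n.
\]

\begin{lemma}\label{sparse}
Let $\mathcal S_L$ be the family of $(K,\zeta)$-sparse members of $\cD_L$. Then $\gr(\mathcal S_L)\ge\sigma$.
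\end{lemma}

\begin{proof}
We may assume $\gr(\mathcal S_L)<\infty$, so that $\#\mathcal S_L\le e^{cL}$ for some $c$ and all $L$. Call a non-empty set $S$ \emph{basic} if either $S\in\cD_L$ for some $L<4/\zeta$, or $S\in\mathcal S_L$ for some $L\le4|S|/\zeta$. There are finitely many sets of the first kind. Hence, for some $c_1\ge1$, there are at most $c_1^l$ basic sets of each size $l$.

Let $\cC$ be the smallest family that contains the basic sets and contains $k_1C_1\cup k_2C_2$ whenever $k_1,k_2\in K$, $C_1,C_2\in\cC$ and the union is disjoint. A member of $\cC$ of size $l$ is described by a binary tree with at most $l$ leaves, a label in $K$ on each edge, the sizes of the basic sets at the leaves (which add up to $l$), and those basic sets. So there are at most
\[
4^l\,|K|^{2l}\,2^l\,c_1^l=:c_2^l
\]
members of size $l$.

{\bf Claim.} If $S\subset F\in\cF_L$ and $|S|>\zeta L$, then $S$ contains a member of $\cC$.

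We use induction on $L$. If $L<4/\zeta$, then $S$ is basic. Otherwise choose disjoint sets $S_1,S_2\subset S$ of size $\lfloor\zeta L/2\rfloor\ge\zeta L/4$. If $S_i$ is sparse, it is basic. If it is not, then $|k^{-1}S_i\cap F_n|>\zeta|F_n|$ for some $k\in K$ and some $n$. This forces $|F_n|<L/2$, so by induction $k^{-1}S_i$ contains a member of $\cC$. In both cases $S_i\supset k_iC_i$ with $k_i\in K$ and $C_i\in\cC$. Then $S\supset k_1C_1\cup k_2C_2\in\cC$, which proves the claim.

By the claim, a finite set that is not sparse contains some $kC$ with $k\in K$ and $C\in\cC$. Starting from $S\in\cD_L(\beta)$, remove such sets one at a time until a member of $\mathcal S_L$ remains. Since $e_G\in K$, the union of the removed sets is either empty or again of the form $kC$. Therefore
\[
\#\cD_L(\beta)\le\#\mathcal S_L\cdot\Big(1+|K|\sum_{1\le l\le\beta L}c_2^l\Big).
\]
Thus $\sigma(\beta)\le\gr(\mathcal S_L)+\beta\log c_2$. Let $\beta\to0$.
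\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
By Lemma \ref{sparse} there are $L_2<L_3<\cdots$ such that the family $\mathcal T_j$ of $(K_j,1/j)$-sparse members of $\cD_{L_j}$ satisfies
\[
\frac1{L_j}\log\#\mathcal T_j\ge\min\{\sigma,j\}-\frac1j .
\]
Let $\cY=\bigcup_j\mathcal T_j$, regarded as a subset of $X_1$. If $K\subset K_j$, then every $S\in\cY$ satisfies $|S\cap KF_n|\le\max\{L_j,|K||F_n|/j\}$. Hence $\rho(\cY)=0$. Apply Lemma \ref{count} with $m=1$, $u\equiv1$, $r=0$ and $K=\{e_G\}$, and then Lemma \ref{packing}.
\end{proof}

\subsection{Densities of random sets}

\begin{proposition}\label{thinning}
In Theorem \ref{main}, condition (2) implies condition (3).
\end{proposition}

\begin{proof}
Proposition \ref{zero} gives $\sigma=0$. By Lemma \ref{random} it remains to show that $\rho^*(u)\le\rho(u)$ whenever $R:=\rho(u)$ is finite.

First let $u$ be an $m$-weight, and put $r(t)=\rho^*(tu)$ for $0<t\le1$. Since $1_{\{u>0\}}\le mu$, we have $tR\le r(t)\le mR$. We may therefore assume $R>0$. Write $H_2(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$.

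{\bf Step 1.} For all $t,\theta\in(0,1]$,
\begin{equation}\label{key}
r(t)\Big(H_2(\theta)+\theta\log\frac mt\Big)\le r(\theta t)\log\frac{emR}{r(\theta t)} .
\end{equation}

Let $\xi\in X_m$ have independent coordinates, where $\xi_g$ takes each of the values $1,\dots,mu(g)$ with probability $t/m$ and is $0$ otherwise. Let $T$ be a copy of $J_\theta$ independent of $\xi$. Then $\supp\xi$ has the law of $J_{tu}$, and $\supp\xi\cap T$ has the law of $J_{\theta tu}$. For each $j$, the variables
\[
\sup_{n\ge N}\frac{|\supp\xi\cap T\cap K_jF_n|}{|F_n|}
\]
decrease as $N\to\infty$ to a limit that is almost surely at most $r(\theta t)$. By Egorov's theorem, the convergence is uniform outside an event of probability $2^{-j-1}$. So there is an event $\Gamma$ of positive probability such that the family of all values taken by $\supp\xi\cap T$ on $\Gamma$ has density at most $r(\theta t)$.

Fix $0<a<r(t)$. By the zero-one law, there is a $K$ such that almost surely infinitely many of the events
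\[
\mathcal E_L=\{|\supp\xi\cap KF|\ge aL\text{ for some }F\in\cF_L\}
\]
occur. On $\mathcal E_L$ choose, as a measurable function of $\xi$ alone, such an $F$ and a set $I_L\subset\supp\xi\cap KF$ of size $\ell=\lceil aL\rceil$. Let $\mathcal E_L'\subset\mathcal E_L$ be the event that, in addition, $\big||I_L\cap T|-\theta\ell\big|\le\ell^{2/3}$. Hoeffding's inequality gives $\PP(\mathcal E_L\setminus\mathcal E'_L)\le2\exp(-2\ell^{1/3})$, which is summable in $L$. So almost surely infinitely many of the events $\mathcal E'_L$ occur. By the Borel--Cantelli lemma,
\begin{equation}\label{often}
\PP(\Gamma\cap\mathcal E'_L)\ge L^{-2}\quad\text{for infinitely many }L.
\end{equation}

On $\mathcal E'_L$, let $y^L\in X_m$ be equal to $\xi$ on $I_L\cap T$ and to $0$ elsewhere. Let $y$ be a possible value of $y^L$, and put $k=|\supp y|$. The equality $y^L=y$ requires that $\xi=y$ on $\supp y$, which has probability $(t/m)^k$. Given $\xi$, it also requires that $I_L\cap T=\supp y$. Hence, uniformly in $y$, and with $0^0=1$,
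\begin{align*}
\PP(\mathcal E'_L\cap\{y^L=y\})&\le(t/m)^k\theta^k(1-\theta)^{\ell-k}\\
&=\exp\Big(-aL\Big(H_2(\theta)+\theta\log\frac mt\Big)+o(L)\Big).
\end{align*}
Let $\cY$ be the set of all values of $y^L$ on $\Gamma\cap\mathcal E'_L$, for all $L$. It satisfies the hypotheses of Lemma \ref{count} with $r=r(\theta t)$. By \eqref{often} and the last estimate,
\[
\gr(\cY_L)\ge a\big(H_2(\theta)+\theta\log(m/t)\big).
\]
Let $Z$ be the compact set given by that lemma. By condition (2),
\[
\gr(\cY_L)\le V(Z)=\hP(Z)\le\hP(Z(u,r(\theta t))).
\]
Applying Lemma \ref{packing} and letting $a\uparrow r(t)$ proves \eqref{key}.

{\bf Step 2.} We deduce that $r(1)=R$.

Put $\psi(t)=r(t)/(tR)\ge1$. Taking $\theta=1$ in \eqref{key} gives $\psi(t)\le e$ for all $t$. Now fix $0<\theta<1$, and put
\[
\psi_k=\psi(\theta^k),\qquad \Lambda_k=\log(em\theta^{-k-1}).
\]
By Lemma \ref{random} the sequence $(\psi_k)$ is non-decreasing. Take $t=\theta^k$ in \eqref{key}, divide by $\theta r(t)$, and use $H_2(\theta)/\theta\ge\log(1/\theta)+1-\theta$. We obtain
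\[
\Lambda_k-\theta\le\frac{\psi_{k+1}}{\psi_k}\big(\Lambda_k-\log\psi_{k+1}\big).
\]
Since $1\le\psi_0\le\psi_k\le\psi_{k+1}$, it follows that
\[
\log\psi_0\le\theta+(\psi_{k+1}-\psi_k)\Lambda_k .
\]
The series $\sum_k(\psi_{k+1}-\psi_k)$ converges, whereas $\sum_k1/\Lambda_k$ diverges. So the last term has lower limit $0$, and $\log\psi_0\le\theta$. Letting $\theta\to0$ gives $\psi(1)=1$, that is, $\rho^*(u)=\rho(u)$.

{\bf Step 3.} Let $u$ be an arbitrary weight, and put $v=\lfloor mu\rfloor/m$. Use the same independent uniform variables to define $J_v\subset J_u$. Then the sites belong to $J_u\setminus J_v$ independently, each with probability at most $1/m$. For fixed $K$ and $\eta>0$,
\[
\PP\big(|(J_u\setminus J_v)\cap KF|\ge\eta L\text{ for some }F\in\cF_L\big)\le\#\cF_L\cdot2^{|K|L}m^{-\eta L}.
\]
By Lemma \ref{finite}, this is summable in $L$ when $m$ is large. Hence, almost surely,
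\[
\limsup_{n\to\infty}\frac{|J_u\cap KF_n|}{|F_n|}\le\rho^*(v)+\eta=\rho(v)+\eta\le\rho(u)+\eta .
\]
As $K$ and $\eta$ are arbitrary, $\rho^*(u)\le\rho(u)$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{A container lemma}\

The sets $A_n$ of Theorem \ref{main} come from the next lemma. The idea of defining containers through occupation probabilities in a hard-core model is due to Campos and Samotij \cite{CS}. We need a form that does not involve the size of the ground set, and we prove it in full.

\begin{lemma}\label{container}
Let $\cF_L\ne\emptyset$, $0<p\le1$ and $\delta>0$, and put $W_L=\sum_{T\in\cD_L}p^{|T|}$. There are finite sets $A(S)$, $S\in\cD_L$, such that every $F\in\cF_L$ lies in some $A(S)$ with $|S|\le\delta^{-1}\log W_L$. Moreover, for every $S\in\cD_L$ and every weight $u$,
\begin{align}
u(A(S))&\le\frac{e^\delta}{p}\max_{F\in\cF_L}u(F),\label{c1}\\
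u(A(S))&\le|S|+\frac{e^\delta}{p}\,\EE\max_{F\in\cF_L}|F\cap J_{pu}|.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
For $S\in\cD_L$ put $W(S)=\sum_{S\subset T\in\cD_L}p^{|T\setminus S|}\ge1$. Let $T_S$ be the random set that takes each value $T$ with $S\subset T\in\cD_L$ with probability $p^{|T\setminus S|}/W(S)$. Define
\[
A(S)=\{g\in G:\PP(g\in T_S)\ge pe^{-\delta}\}.
\]
This set is finite and contains $S$.

Given $F\in\cF_L$, choose $S\subset F$ minimizing $e^{\delta|S|}W(S)$. Comparison with the empty set gives $e^{\delta|S|}\le W_L$. For $g\in F\setminus S$, comparison with $S\cup\{g\}$ gives
\[
\PP(g\in T_S)=p\,\frac{W(S\cup\{g\})}{W(S)}\ge pe^{-\delta}.
\]
So $F\subset A(S)$.

For any $S$ we have $pe^{-\delta}u(A(S))\le\EE\,u(T_S)$. Since $T_S$ always lies in a member of $\cF_L$, this proves \eqref{c1}.

The family $\cD_L$ is closed under taking subsets. So for $g\notin S$, the conditional probability that $g\in T_S$, given $T_S\setminus\{g\}$, is either $0$ or $p/(1+p)$. Revealing the sites one at a time, we can therefore couple $T_S$ with $J_p$ so that $T_S\setminus S\subset J_p$. Let $J_u$ be independent of this pair. Then
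\[
pe^{-\delta}u(A(S)\setminus S)\le\EE|(T_S\setminus S)\cap J_u|\le\EE\max_{F\in\cF_L}|F\cap J_p\cap J_u| .
\]
As $J_p\cap J_u$ has the law of $J_{pu}$, this proves \eqref{c2}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\

The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is Proposition \ref{thinning}.

(3)$\Rightarrow$(4). Given $\eta>0$, put $\delta=\log(1+\eta)$. Choose $0<\beta\le\eta$ with $\sigma(\beta)\le\eta$, and then $\beta'>0$ with $\sigma(\beta')<\beta\delta$. By Lemma \ref{finite} there is $p\in(0,1]$ such that $p^{\beta'L}\#\cD_L\le1$ for large $L$. Then, for large $L$,
\[
W_L\le\#\cD_L(\beta')+1\le e^{\beta\delta L}.
\]
For large $n$, Lemma \ref{container} with $L=|F_n|$ gives a set $A_n=A(S)\supset F_n$ with $S\in\cD_L(\beta)$. For the remaining $n$ put $A_n=F_n$. Then $\gr(\{A_n:|F_n|=L\})\le\sigma(\beta)\le\eta$. The variables $L^{-1}\max_{F\in\cF_L}|F\cap J_{pu}|$ are bounded by $1$, and their upper limit is at most $\rho(J_{pu})$. By \eqref{c2}, Fatou's lemma and (3),
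\[
\limsup_{n\to\infty}\frac{u(A_n)}{|F_n|}\le\beta+\frac{e^\delta}{p}\rho^*(pu)\le\eta+(1+\eta)\rho(u).
\]

(4)$\Rightarrow$(1). Let $\mu(Z)=1$ and fix $\eps$. Proposition \ref{lower} gives
\[
\overline h_\mu(x,2\eps)\le(1+\eta)\hP(Z)+\eta\log q+\eta\quad\text{almost everywhere},
\]
where $q$ does not depend on $\eta$. Let $\eta\to0$ and then $\eps\to0$ along sequences, and integrate. This shows $V(Z)\le\hP(Z)$. The reverse inequality is Proposition \ref{upper}. \qed

\subsection{Proof of Theorem \ref{gap}}\

(1) Combine Proposition \ref{upper} with Proposition \ref{lower} for $A_n=F_n$, $C=1$ and $\eta=0$.

(2) By Proposition \ref{zero}, it suffices to prove the upper bound, and we may assume $\sigma<\infty$. Let $\beta>0$. By Lemma \ref{finite} we can apply Lemma \ref{container} with $p=1$ and $\delta>\gr(\cD_L)/\beta$. As above, we obtain sets $A_n\supset F_n$ with $\gamma\le\sigma(\beta)$. By \eqref{c1} they satisfy \eqref{envelope} with $C=e^\delta$ and $\eta=0$. If $\hP(Z)=0$, Proposition \ref{lower} gives $V(Z)\le\sigma(\beta)$. Let $\beta\to0$.

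(3) Let $0<\beta<1$, and choose $K$ with $(1-\beta/4)^{|K|}\le\beta/4$. Let $F\in\cF_L$ with $L$ large. By the F{\o}lner property, all but at most $\beta L/4$ elements $g\in F$ satisfy $KK^{-1}g\subset F$. Form $S_1$ by keeping each element of $\{h:Kh\subset F\}$ independently with probability $\beta/4$. An element $g$ as above lies outside $KS_1$ with probability $(1-\beta/4)^{|K|}$. So the set $S=S_1\cup(F\setminus KS_1)$ has expected size at most $3\beta L/4$.

Thus $F=KS_1\cup S$ for some $S\in\cD_L(\beta)$ and some $S_1\subset S$. This gives $\#\cF_L\le2^{\beta L}\#\cD_L(\beta)$, so $\kappa\le\sigma(\beta)+\beta\log2$. Letting $\beta\to0$ yields $\kappa\le\sigma$. The reverse inequality holds for every sequence, since $\sigma(\beta)\le\kappa+H_2(\beta)$ for $\beta\le1/2$. \qed

\section{The variational principle along certain sequences}

\subsection{F{\o}lner sequences}

\begin{proof}[Proof of Corollary \ref{folner}]
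The first assertion follows from Theorem \ref{gap}.

Suppose that $\{F_n\}$ is tempered with constant $C$, and that $\cF_L\neq\emptyset$. Let $n$ be the last index with $|F_n|=L$, and let $g\in F_n$. Then $|\bigcup_{k<n}F_k^{-1}g|\le CL$, so the union of $\cF_L$ has at most $(C+1)L$ elements. Hence $\sigma(\beta)\le(C+1)H_2(\beta/(C+1))$ for small $\beta$, and $\kappa=\sigma=0$.

For any F{\o}lner sequence, $|KF_n|/|F_n|\to1$. The argument of Lemma \ref{packing}, with $\nu$ the uniform product measure, therefore gives $\hP(X_m)\le\log(m+1)$. Apply Lemma \ref{count} with $u\equiv1$, $r=1$ and $K=\{e_G\}$ to the points whose support is one of the sets $F_n$. Since $\#\cY_L\ge m^L\#\cF_L$, we get $V(X_m)\ge\log m+\kappa$. If $\kappa>0$, this exceeds $\log(m+1)$ for large $m$.
\end{proof}

For example, given $c>0$, list the integer intervals $[a,a+L-1]$ with $L\ge1$ and $1\le a\le e^{cL}$. This is a F{\o}lner sequence in $\Z$ along which the largest gap is exactly $c$.

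\subsection{Connected sets}

\begin{proof}[Proof of Corollary \ref{connected}]
Let $\Sigma\ni e_G$ be the finite symmetric generating set, with $g$ adjacent to $ag$ for $a\in\Sigma$. Every element of $\Sigma^{L-1}$ belongs to a member of $\cF_L$. Counting singletons, we see that $\sigma>0$ if $G$ has exponential growth.

Suppose $G$ has subexponential growth. By traversing a spanning tree, write $F_n\in\cF_L$ as the range of a walk $g_0=e_G,g_1,\dots,g_{2L-2}$. For fixed $r\in\N$ put $A_n=\Sigma^r\{g_0,g_r,g_{2r},\dots\}$. Then $F_n\subset A_n\subset\Sigma^rF_n$, so $\limsup_nu(A_n)/|F_n|\le\rho(u)$ for every weight $u$. For each $L$ there are at most $|\Sigma^r|^{2L/r}$ such sets $A_n$. Since $\frac2r\log|\Sigma^r|\to0$, condition (4) holds.
\end{proof}

\subsection{The two parts of condition (3)}\

Neither part of (3) implies the other, even in $\Z$.

First take all the sets $[1,L]\cup\{a\}$ with $L<a\le L+2^L$. Counting singletons gives $\sigma\ge\log2$. Densities are the same as along the intervals $[1,L]$, so $\rho(J_u)=\rho(u)$ almost surely by the strong law of large numbers.

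Next let $\cF_L$ consist of all $L$-element subsets of $\{1^2,2^2,\dots,(2L)^2\}$. Then $\sigma(\beta)\le2H_2(\beta/2)$ for $\beta\le1$, so $\sigma=0$. Let $u$ be $1/2$ on the positive squares and $0$ elsewhere. The gaps between squares tend to infinity, so $\rho(u)=1/2$. Almost surely $J_u$ contains $(1+o(1))L$ of the first $2L$ squares, so $\rho(J_u)=1$.

\begin{remark}
For a sequence that is not F{\o}lner, Theorem \ref{main} decides whether there is a gap, and Theorem \ref{gap} places the supremum of the gaps in $[\sigma,\kappa]$. The connected sets in $\Z^2$ show that it can be less than $\kappa$, and the last example shows that it can exceed $\sigma$. We do not determine its value for every such sequence.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. 184 (1973), 125--136.

\bibitem{BK} M. Brin and A. Katok, \emph{On local entropy}, Geometric Dynamics (Rio de Janeiro, 1981), Lecture Notes in Math. 1007, Springer, 1983, 30--38.

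\bibitem{CS} M. Campos and W. Samotij, \emph{Towards an optimal hypergraph container lemma}, arXiv:2408.06617.

\bibitem{DZZ} D. Dou, D. Zheng and X. Zhou, \emph{Packing topological entropy for amenable group actions}, Ergodic Theory Dynam. Systems 43 (2023), 480--514; arXiv:2010.14719.

\bibitem{DFR} T. Downarowicz, B. Frej and P.-P. Romagnoli, \emph{Shearer's inequality and infimum rule for Shannon entropy and topological entropy}, arXiv:1502.07459.

\bibitem{FH} D.-J. Feng and W. Huang, \emph{Variational principles for topological entropies of subsets}, J. Funct. Anal. 263 (2012), 2228--2254.

\bibitem{JP} H. Joyce and D. Preiss, \emph{On the existence of subsets of finite positive packing measure}, Mathematika 42 (1995), 15--24.

\bibitem{S} W. Samotij, \emph{Entropy methods in combinatorics}, arXiv:2607.24414.

\bibitem{XJY} Z. Xiao, H. Jia and Z. Yin, \emph{Scaled packing pressures on subsets for amenable group actions}, arXiv:2407.13202.

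\bibitem{Y} Z. Yang, \emph{Variational principles for BS dimension under amenable group actions}, arXiv:2507.00703.

\end{thebibliography}

\end{document}
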